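\documentclass[a4paper,reprint,nofootinbib,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bb}{\bm{\beta}}
\newcommand{\sM}{\mathsf{M}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Spontaneous magnetization in rotating relativistic plasmas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An accelerating plasma in thermodynamic equilibrium is electrically polarized. The general-relativistic equation for this polarization was recently derived for a non-degenerate gas in irrotational motion. We extend it to rotating Killing flows, with degeneracy and pairs included, and we determine when it describes a state of maximum entropy. Inside a conducting cavity it always does: the equilibrium exists, is unique, and is the global entropy maximum, at any subluminal rotation speed. If the walls are transparent to the field, a threshold appears. For axisymmetric states in flat spacetime, there is a universal critical Lorentz factor $\gamma_c$ of the rim, which we characterize exactly and bound by $3.59<\gamma_c<4.5$. Up to $\gamma_c$, every container has a unique equilibrium. Beyond $\gamma_c$, a long cylinder of hot neutral plasma gains entropy by separating its charges and magnetizing itself. At the same threshold, a rigidly rotating Ohmic conductor becomes an axisymmetric dynamo, for every positive conductivity.
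\end{abstract}

\maketitle

\section{Introduction}

Acceleration separates the charges of a conductor \cite{TolmanStewart}, and in relativity it also stratifies the temperature and the chemical potentials \cite{Klein}. Gavassino \cite{Gavassino} recently combined these effects by extremizing the kinetic entropy of a hydrogen plasma. If the container follows a timelike Killing field $\K^\mu$ of norm $\K$, he found that the electric potential obeys
\begin{equation}\label{old}
\K^2\nabla_\mu\left(\K^{-2}\nabla^\mu\varphi\right)=-q\K(n_p-n_e)\, ,
\end{equation}
where $n_p$ and $n_e$ are Maxwell-J\"uttner densities. The derivation excludes vorticity, degeneracy and pairs. This leaves a natural question: What is the equilibrium of a relativistic plasma whose container rotates, and is there always one?

One may expect rotation merely to add a term to \eqref{old}. However, a charge density $\rho$ that corotates with velocity $\bb$ is also a current, and parallel currents attract. In flat spacetime, its electromagnetic energy in the rotating frame is
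\begin{equation}\label{W}
W[\rho]=\frac12\iint\frac{1-\bb(\mathbf x)\cdot\bb(\mathbf x')}{4\pi|\mathbf x-\mathbf x'|}\,\rho(\mathbf x)\rho(\mathbf x')\,d^3x\,d^3x'\, .
\end{equation}
The kernel is positive at subluminal speeds, but this does not make the quadratic form positive. Opposite charges at different radii move at different speeds, so their currents may cancel less well than their electric fields do. If $W$ can be negative, charge separation releases energy, and a stationary point of the entropy need not be a maximum.

Several parts of the problem have been studied before. The local conditions for equilibrium in rotating charged fluids are known \cite{HernandezKovtun,GavassinoShokri}, and Ref.~\cite{GavassinoShokri} gives criteria for the linear stability of such states, assuming that they exist and that $\K^\mu$ is timelike. Rigidly rotating thermal equilibria are classical in the theory of non-neutral plasmas \cite{DubinONeil}, where relativistic columns have also been computed \cite{Kotelnikov}. Stationary Vlasov-Maxwell states have been constructed in bounded flat domains by variational and bifurcation methods \cite{Rein,Zhang}. With self-gravity, rotating charged matter has been treated perturbatively \cite{Thaller}, and numerically in a field of Wald's form \cite{Doruchowski}. Recent work on kinetic rigid rotors treats counter-rotating species \cite{HolmerZhang}, which are not in mutual equilibrium. Two works come closest to the mechanism behind \eqref{W}. Lynden-Bell \cite{LyndenBell} found that the charge of a spinning conducting sphere rearranges drastically as its equator approaches the speed of light. Tomimatsu \cite{Tomimatsu} showed that the convection current of separated charge can drive an axisymmetric dynamo, given relativistic \emph{differential} rotation.

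In this article, we first generalize \eqref{old} to rotating containers in stationary spacetimes. We prove that, inside a conducting cavity, the new equation has exactly one solution, which is the global entropy maximum (Theorem \ref{T1}). No spatial symmetry and no small parameter are needed. We then remove the cavity in flat spacetime, and show that $W$ loses positivity at a universal subluminal speed. This speed is the sharp threshold both for the existence of equilibrium (Theorem \ref{T2}) and for dynamo action by \emph{rigid} rotation (Theorem \ref{T3}). To our knowledge, it has not been identified before.

The signature is $(-,+,+,+)$, and we use Heaviside-Lorentz units with $c=k_B=\hbar=1$. As in \cite{Gavassino}, the metric is a fixed background, and the plasma is described by mean-field kinetic theory without spin polarization. We write $\|\cdot\|$ for the $L^2$ norm, and omit the spatial volume element in integrals.

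\section{Equilibrium states of a rotating conductor}

In this section, we describe the motion of the container and identify the quantities that must be held fixed when the entropy is maximized.

\subsection{Rigid motions with vorticity}

Equilibrium requires the walls to follow a timelike Killing field $\K^\mu=\K u^\mu$, with $u^\mu u_\mu=-1$ \cite{Gavassino}. We do not assume that this field is hypersurface-orthogonal. Dragging a spacelike slice $\Sigma$ along it, we obtain coordinates in which $\K^\mu\partial_\mu=\partial_\tau$ and
\begin{equation}
ds^2=-\alpha^2d\tau^2+h_{ij}(dx^i+\beta^id\tau)(dx^j+\beta^jd\tau)\, ,\qquad \K^2=\alpha^2-|\bb|^2\, ,
\end{equation}
with smooth coefficients independent of $\tau$. Three-dimensional vector operations refer to $h_{ij}$. The vorticity is $\omega^\mu=\frac12\epsilon^{\mu\nu\lambda\kappa}u_\nu\nabla_\lambda u_\kappa$, with $\epsilon^{\tau123}=1/\sqrt{-g}$. Since $u_\mu dx^\mu=\K(-d\tau+\beta_idx^i/\K^2)$, its spatial components are
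\begin{equation}\label{omega}
\omega^i=\frac{\K^2}{2\alpha}\,w^i\, ,\qquad \mathbf w=\curl(\bb/\K^2)\, .
\end{equation}

A rotating Killing field usually becomes spacelike far away. Until Section \ref{transparent}, we therefore enclose the system in a comoving, perfectly conducting mirror. The cavity $\Sigma$ is compact, connected and oriented, with smooth boundary and arbitrary topology, and $\K>0$ on all of it. Reflecting walls confine the particles to a nonempty connected open set $\Reg\subset\Sigma$, which may fill the cavity or leave a vacuum gap.

\subsection{The electromagnetic field}

Let $\bD$, $\bB$ and $\rho$ be the electric field, magnetic field and charge density measured by observers normal to $\Sigma$. Define
\begin{equation}
\bF=\bD+i\bB\, ,\qquad \bE+i\bH=\sM\bF\equiv\alpha\bF-i\bb\times\bF\, .
\end{equation}
Then $E_i+iH_i=\K(\mathcal E_i+i\mathcal B_i)$, where $\mathcal E_\mu$ and $\mathcal B_\mu$ are the fields in the rest frame of $u^\mu$. Maxwell's equations read \cite{Komissarov}
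\begin{equation}\label{Maxwell}
\Div\bF=\rho\, ,\qquad \partial_\tau\bB=-\curl\bE\, ,\qquad \partial_\tau\bD=\curl\bH-\bj\, ,
\end{equation}
where $j^i=\alpha J^i$ vanishes if the four-current $J^\mu$ is parallel to $\K^\mu$. The Killing energy of the field is
\begin{equation}\label{Uem}
U_{\rm em}=\int_\Sigma\left[\frac\alpha2\left(|\bD|^2+|\bB|^2\right)-\bb\cdot(\bD\times\bB)\right]=\frac12\int_\Sigma\bF^*\cdot\sM\bF\, .
\end{equation}
The matrix $\sM$ is Hermitian, with eigenvalues $\alpha$ and $\alpha\pm|\bb|$. It is thus positive definite exactly where $\K^\mu$ is timelike. Direct multiplication shows that
\begin{equation}\label{Minv}
\sM^{-1}\bG=\K^{-2}\left[\alpha\bG-\alpha^{-1}(\bb\cdot\bG)\bb+i\bb\times\bG\right] .
\end{equation}

\subsection{Variational principle}

The tangential part of $\bE$ vanishes on the mirror, and no charge crosses it. Hence, each connected component of the mirror keeps its charge $Q_a$. Let $\mathcal V$ be the space of functions $\xi\in H^1(\Sigma)$ that take a constant value $\xi_a$ on each component. Gauss's law, including the wall charges, is
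\begin{equation}\label{Gauss}
-\int_\Sigma\bD\cdot\nabla\xi=\int_\Reg\rho\,\xi+\sum_aQ_a\xi_a\qquad\text{for all }\xi\in\mathcal V\, .
\end{equation}
The choice $\xi=1$ fixes the plasma charge to be $Q=-\sum_aQ_a$. Next, let $\mathcal C$ be the closed subspace of curl-free fields in $L^2(\Sigma)$. By Faraday's law, $\int\bB\cdot\bX$ is conserved for each $\bX\in\mathcal C$. So, given a smooth divergence-free initial field $\bB_0$ (possibly zero), we have
\begin{equation}\label{flux}
\int_\Sigma(\bB-\bB_0)\cdot\bX=0\qquad\text{for all }\bX\in\mathcal C\, .
\end{equation}
This encodes $\Div\bB=0$, the flux frozen in the mirror, and the fluxes along the handles of the cavity.

We call a state \emph{admissible} if it has finite energy, has a prescribed baryon number $N_B$, and obeys \eqref{Gauss} and \eqref{flux}. It need not be stationary. An equilibrium is an admissible state that maximizes the entropy $S$ at given Killing energy $U$.

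\section{Equilibrium conditions for a hydrogen plasma with pairs}

We now solve this maximization problem. Instead of expanding around a candidate equilibrium, we compare it with every admissible state through an exact identity. The strategy adapts the convexity and relative-entropy methods used for electrostatic plasmas \cite{GognyLions,BattRein}.

\subsection{Extensive variables}

There are four species, $s\in\{p,\bar p,e^-,e^+\}$, with masses $m_s$, charges $q_s=\pm q$, baryon numbers $b_s$, and occupation numbers $0\le f_s\le1$. Let $\mathbf p$ be the momentum measured by the normal observers, and let $d\Pi=2\sqrt h\,d^3x\,d^3p/(2\pi)^3$ over $\Reg$. The Killing energy of a particle is $\epsilon_s=\alpha\sqrt{m_s^2+|\mathbf p|^2}-\bb\cdot\mathbf p>0$, and
\begin{equation}
\begin{aligned}
S&=-\sum_s\int\left[f_s\ln f_s+(1-f_s)\ln(1-f_s)\right]d\Pi\, ,\qquad& N_B&=\sum_sb_s\int f_s\,d\Pi\, ,\\
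U&=\sum_s\int\epsilon_sf_s\,d\Pi+U_{\rm em}\, ,&\rho&=\sum_s2q_s\int f_s\frac{d^3p}{(2\pi)^3}\, .
\end{aligned}
\end{equation}
Finite energy and $f_s\le1$ imply $\rho\in L^{4/3}$. Since $H^1(\Sigma)\subset L^4$, equation \eqref{Gauss} is meaningful.

\subsection{Finite variations}

Fix a redshifted temperature $T_\star>0$. To each triple $(\varphi,\bH,\mu_\star)\in\mathcal V\times\mathcal C\times\mathbb R$, associate the trial state
\begin{equation}\label{trial}
\bar f_s=\frac1{e^{y_s}+1}\, ,\qquad y_s=\frac{\epsilon_s+q_s\varphi-b_s\mu_\star}{T_\star}\, ,\qquad \bar\bF=\sM^{-1}\bG\, ,\qquad \bG=-\nabla\varphi+i\bH\, .
\end{equation}
This is a Fermi gas at rest relative to $u^\mu$, with $T=T_\star/\K$ and $\mu_s=(b_s\mu_\star-q_s\varphi)/\K$. Its pressure and rest-frame charge density are
\begin{equation}\label{P}
P=\sum_s\frac T{\pi^2}\int_0^\infty p^2\ln\left[1+e^{(\mu_s-\sqrt{m_s^2+p^2})/T}\right]dp\, ,\qquad \rho_0=\sum_sq_s\frac{\partial P}{\partial\mu_s}\, .
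\end{equation}
The Lorentz factor between $u^\mu$ and the normal observers is $\alpha/\K$. Therefore,
\begin{equation}\label{boost}
\bar\rho=\frac{\alpha\rho_0}\K=-\frac{\partial(\alpha P)}{\partial\varphi}\, ,\qquad T_\star\sum_s\int\ln(1+e^{-y_s})\,d\Pi=\int_\Reg\alpha P\, .
\end{equation}

Now take any admissible state $(f_s,\bF)$. Its relative entropy with respect to the trial state is
\begin{equation}
I=\sum_s\int\left[f_s\ln\frac{f_s}{\bar f_s}+(1-f_s)\ln\frac{1-f_s}{1-\bar f_s}\right]d\Pi\ \ge\ 2\sum_s\int(f_s-\bar f_s)^2d\Pi\, .
\end{equation}
Inserting \eqref{trial} and using \eqref{boost}, we get
\begin{equation}\label{matter}
T_\star I=U-U_{\rm em}-T_\star S-\mu_\star N_B+\int_\Reg(\rho\varphi+\alpha P)\, .
\end{equation}
For the field, expanding the square gives
\begin{equation}\label{field}
\frac12\int_\Sigma(\bF-\bar\bF)^*\cdot\sM(\bF-\bar\bF)=U_{\rm em}+\int_\Sigma\left(\bD\cdot\nabla\varphi-\bB\cdot\bH+\tfrac12\bG^*\cdot\sM^{-1}\bG\right) .
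\end{equation}
We add \eqref{matter} and \eqref{field}, and use \eqref{Gauss} with $\xi=\varphi$ and \eqref{flux} with $\bX=\bH$. The result is
\begin{equation}\label{identity}
\boxed{U-T_\star S+\mathcal G=T_\star I+\frac12\int_\Sigma(\bF-\bar\bF)^*\cdot\sM(\bF-\bar\bF)\ \ge\ 0\, ,}
\end{equation}
where
\begin{equation}\label{G}
\mathcal G[\varphi,\bH,\mu_\star]=\int_\Sigma\left(\tfrac12\bG^*\cdot\sM^{-1}\bG-\bB_0\cdot\bH\right)+\int_\Reg\alpha P-\sum_aQ_a\varphi_a-\mu_\star N_B
\end{equation}
depends only on the trial state and on the conserved data.

\subsection{Equilibrium distributions}

By \eqref{boost}, the variations of $\mathcal G$ with respect to $\varphi$, $\bH$ and $\mu_\star$ vanish exactly when the trial state obeys \eqref{Gauss}, obeys \eqref{flux}, and has baryon number $N_B$. In other words, a trial state is admissible if and only if it is a critical point of $\mathcal G$. Appendix \ref{appA} shows that there is exactly one critical point, which is the minimum. Call its energy and entropy $\bar U$ and $\bar S$. Applying \eqref{identity} to this state itself gives $\mathcal G=T_\star\bar S-\bar U$. For every other admissible state, we then have
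\begin{equation}\label{gap}
(U-\bar U)-T_\star(S-\bar S)\ \ge\ 2T_\star\sum_s\int(f_s-\bar f_s)^2d\Pi+\frac12\int_\Sigma(\alpha-|\bb|)\,|\bF-\bar\bF|^2\ >\ 0\, .
\end{equation}
Appendix \ref{appA} also shows that, as $T_\star$ varies, $\bar U$ takes every value above the infimum $U_{\min}$ of the admissible energies. We have thus established the following.

\begin{theorem}\label{T1}
Fix any cavity as above, and any $N_B$, $Q_a$ and $\bB_0$. For each $T_\star>0$, exactly one state of the form \eqref{trial} is admissible, and it satisfies \eqref{gap}. For each $U>U_{\min}$, the entropy has a unique global maximum among the admissible states of energy $U$, and the maximizer is one of these states.
\end{theorem}

Two remarks clarify the dynamical meaning of the theorem:
\begin{itemize}
\item The maximizer is a stationary solution of the Vlasov-Maxwell system. Indeed, $\bar f_s$ depends only on the conserved energy $\epsilon_s+q_s\varphi$, and $\curl\bE=\curl\bH=\bj=0$ in \eqref{Maxwell}.
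\item Along any evolution that stays admissible, conserves $U$ and does not decrease $S$, the left side of \eqref{gap} cannot grow. Its initial value then bounds the $L^2$ distance from equilibrium at all later times, for perturbations of any size.
\end{itemize}

\subsection{Stratification equation}

Locally, $\bH=-\nabla\chi$. We combine the two potentials into $\Phi=\varphi+i\chi$, as is customary for stationary electrovacuum fields \cite{Ernst}, so that $\K(\mathcal E_\mu+i\mathcal B_\mu)=-\nabla_\mu\Phi$. Insert \eqref{Minv} into $\Div\bar\bF=\bar\rho$, and recall that $g^{ij}=h^{ij}-\beta^i\beta^j/\alpha^2$. This gives
\begin{equation}
\frac1{\sqrt h}\,\partial_j\left(\alpha\sqrt h\,\K^{-2}g^{jk}\partial_k\Phi\right)+i\,\mathbf w\cdot\nabla\Phi=-\frac{\alpha\rho_0}\K\, .
\end{equation}
Multiplying by $\K^2/\alpha$ and using \eqref{omega}, we arrive at
\begin{equation}\label{main}
\boxed{\K^2\nabla_\mu\left(\K^{-2}\nabla^\mu\Phi\right)+2i\,\omega^\mu\nabla_\mu\Phi=-\K\rho_0\, ,}
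\end{equation}
with $\rho_0$ given by \eqref{P} in $\Reg$, and zero elsewhere. The equation is elliptic, because $g^{ij}$ is positive definite when $\K>0$. Since $|\rho_0|\le C(1+|\varphi|^3)\in L^2$, interior regularity gives $\Phi\in H^2_{\rm loc}$. So $\Phi$ is H\"older continuous in the interior of the cavity, and smooth in $\Reg$ by iteration.

For $\omega^\mu=0$, the two potentials decouple. If the gas is also dilute and antiparticles are negligible, the real part of \eqref{main} is \eqref{old}. For $\omega^\mu\neq0$, the real part contains the Goldreich-Julian density $-2\omega^\mu\mathcal B_\mu$ \cite{GJ}, while the imaginary part says that an electric field along the vorticity generates a magnetic field.

\subsection{A cavity around a Kerr black hole}

Consider the exterior of a Kerr black hole, or Minkowski space, with $\K^\mu\partial_\mu=\partial_t+\Omega\partial_\phi$. Suppose that $\Omega$ and the spin of the hole are not both zero. The cavity may lie anywhere this field is timelike and future-directed, including in the ergoregion.

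\begin{corollary}
In this setting, if $N_B\neq0$, the rest-frame magnetic field of the equilibrium does not vanish identically, whatever the shape and the charges of the mirror.
\end{corollary}

\begin{proof}
The exterior is a simply connected vacuum region, so there is a twist potential $Y$ with $\K^2\omega_\mu=\nabla_\mu Y$ \cite{Geroch}. By analyticity, $\omega^\mu\neq0$ almost everywhere, and $\K$ is not constant on $\Reg$. Suppose that $\bH=0$. The imaginary part of \eqref{main} gives $\mathbf w\cdot\nabla\varphi=0$. The function $\xi=\min_a|\varphi-\varphi_a|$ then vanishes on the mirror and obeys $\mathbf w\cdot\nabla\xi=0$. Since $\Div\mathbf w=0$,
\begin{equation}
0=\int_\Sigma\Div(\xi Y\mathbf w)=\int_\Sigma2\alpha\,\xi\,\omega^\mu\omega_\mu\, .
\end{equation}
Hence $\xi=0$, so $\varphi$ is constant by continuity, and \eqref{main} gives $\rho_0=0$. By \eqref{P}, this means that $\nu(m_p\K,\mu_\star-q\varphi)=\nu(m_e\K,q\varphi)$ on an interval of values of $\K$, where
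\begin{equation}
\nu(m,\mu)=\int_0^\infty\frac{\sinh(\mu/T_\star)\,p^2dp}{\cosh(\mu/T_\star)+\cosh(\sqrt{m^2+p^2}/T_\star)}\, .
\end{equation}
Both sides are analytic in $\K>0$, so they agree for all $\K$. At large $m$, $\nu$ is asymptotic to $2\sinh(\mu/T_\star)\,m^2T_\star K_2(m/T_\star)$, where $K_n$ denotes a modified Bessel function. Since $m_p>m_e$, the limit $\K\to\infty$ forces $\varphi=0$, and then $\mu_\star=0$. But this gives $N_B=0$.
\end{proof}

\section{A critical speed for transparent walls}\label{transparent}

The walls considered in \cite{Gavassino} confine the particles but let the field through. We now study rotating walls of this kind in Minkowski space, using cylindrical coordinates $(r,\phi,z)$. Thus $\Sigma=\mathbb R^3$, $\alpha=1$ and $\bb=\Omega r\hat{\bm\phi}$. The container $\Reg$ is bounded and axisymmetric, and we write
\begin{equation}
R=\sup_\Reg r\, ,\qquad v=\Omega R\in(0,1)\, ,\qquad \gamma=(1-v^2)^{-1/2}\, .
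\end{equation}
The field now extends beyond the light cylinder, where $\sM$ is indefinite, so neither Theorem \ref{T1} nor the argument of \cite{GavassinoShokri} applies. Non-axisymmetric vacuum radiation can have negative Killing energy for any $\Omega\neq0$, which is a known obstruction unrelated to the plasma \cite{Vilenkin}. We therefore consider only axisymmetric states, a class that the dynamics preserves. Such a state is admissible if it has finite particle energy, prescribed $N_B$ and $Q$, and a field $\bF\in L^2(\mathbb R^3)$ with $\Div\bF=\rho$.

\subsection{The energy of a corotating charge}

Write $\bB=\nabla\psi\times\nabla\phi+\bB_{\rm tor}$, where $\psi\nabla\phi$ is the toroidal vector potential that decays at infinity. The angular momentum density of the field is $-\bD\cdot\nabla\psi$, and we define its integral in the usual integrated-by-parts form $\int\rho\psi$. The Killing energy is $U=U_{\rm lab}-\Omega L_z$, where $U_{\rm lab}$ and $L_z$ are the total laboratory energy and angular momentum. Its field part is
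\begin{equation}\label{split}
U_{\rm em}=\frac12\|\bF\|^2-\Omega\int\rho\psi=W[\rho]+\frac12\|\bF-\bF_\rho\|^2\, .
\end{equation}
Here $\bF_\rho=\bD_\rho+i\bB_\rho$ consists of the Coulomb field of $\rho$ and the Biot-Savart field of $\rho\bb$, and $W=\frac12(\|\bD_\rho\|^2-\|\bB_\rho\|^2)$ is the form \eqref{W}. The second equality follows from $\int\bD\cdot\bD_\rho=\|\bD_\rho\|^2$ and $\int\bB\cdot\bB_\rho=\Omega\int\rho\psi$.

In Appendix \ref{appB}, we reduce the sign of $W$ to a one-dimensional problem for each axial wavenumber $x/R$. Define
\begin{equation}\label{Delta}
\Delta(v,x)=\inf_{\substack{y(0)=0\\ y(1)=1}}\int_0^1(1-v^2\tilde r^2)\left(y'^2+x^2y^2\right)\frac{d\tilde r}{\tilde r}+x\frac{K_0(x)}{K_1(x)}-v^2x\frac{K_1(x)}{K_0(x)}\, .
\end{equation}
The three terms come from the interior field, the exterior magnetic field, and the exterior electric field. The critical speed is the pure number
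\begin{equation}\label{vc}
\boxed{v_c=\sup\{v<1:\ \Delta(v,x)\ge0\text{ for all }x>0\}\, ,\qquad \gamma_c=(1-v_c^2)^{-1/2}\, .}
\end{equation}

\begin{lemma}\label{L}
(a) We have $3.59<\gamma_c<4.5$, so that $0.960<v_c<0.975$.

(b) If $\gamma\le\gamma_c$, then $W[\rho]\ge0$ for every axisymmetric $\rho\in L^{4/3}(\Reg)$.

(c) If $\gamma>\gamma_c$, there is a smooth axisymmetric $\rho_1$, compactly supported in $\{r<R\}$, with $\int\rho_1=0$ and $W[\rho_1]<0$.
\end{lemma}

The proof is in Appendix \ref{appB}. Below, a \emph{long cylinder} is a container $\{r<R,\ |z|<\ell\}$ that contains the support of such a $\rho_1$. By scaling, the required ratio $\ell/R$ depends only on $\gamma$.

\subsection{Loss of equilibrium}

When $W\ge0$, the proof of Theorem \ref{T1} can be adapted. When $W[\rho_1]<0$, it is instructive to consider the state with $\varphi=\mu_\star=0$ and $\bF=0$. This \emph{field-free state} is an exact stationary solution at every temperature, in which particles and antiparticles have identical distributions. Separating a charge $\lambda\rho_1$ costs entropy, but it releases the energy $-\lambda^2W[\rho_1]$ as heat. In Appendix \ref{appC}, we construct such a deformation with $U_{\rm lab}$, $L_z$, $N_B$ and $Q$ all exactly fixed, and find
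\begin{equation}\label{gain}
T_\star(S-\bar S)=-\lambda^2\left(W[\rho_1]+\int\frac{\rho_1^2}{2\mathcal X}\right)+O(\lambda^3)\, ,
\end{equation}
where the charge susceptibility $\mathcal X$ grows like $q^2T_\star^2/(3\K^4)$ at high temperature. That appendix completes the proof of the following.

\begin{theorem}\label{T2}
(i) If $\gamma\le\gamma_c$, then for every container, every $N_B$ and $Q$, and every $U>U_{\min}$, the entropy has a unique global maximum among the admissible states of energy $U$. The maximizer has the distributions \eqref{trial} and the field $\bF_{\bar\rho}$, with
\begin{equation}\label{integral}
\varphi(\mathbf x)=\text{const}+\int_\Reg\frac{1-\bb(\mathbf x)\cdot\bb(\mathbf x')}{4\pi|\mathbf x-\mathbf x'|}\,\bar\rho(\mathbf x')\,d^3x'\, .
\end{equation}

(ii) If $\gamma>\gamma_c$ and the container is a long cylinder, the entropy is unbounded above at every fixed $U$, $N_B$ and $Q$.

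(iii) In the setting of (ii), for all sufficiently large $T_\star$, the field-free state is not a local maximum of the entropy, even if $U_{\rm lab}$ and $L_z$ are fixed separately.
\end{theorem}

Part (ii) concerns a container driven at constant $\Omega$, which can supply unlimited angular momentum. Part (iii) shows that the tendency to magnetize does not rely on this supply. It is a spontaneous breaking of charge conjugation, since $\rho_1$ and $-\rho_1$ gain the same entropy.

\subsection{A rigidly rotating dynamo}

The same threshold governs the dynamics of an Ohmic conductor. Let $\Reg$ rotate rigidly, with constant isotropic conductivity $\sigma>0$, and set $\sigma=0$ outside. In laboratory time $t$, Maxwell's equations with the covariant Ohm law $J^\mu=\rho_0u^\mu+\sigma F^{\mu\nu}u_\nu$ are
\begin{equation}\label{Ohm}
\partial_t\bB=-\curl\bD\, ,\qquad \partial_t\bD=\curl\bB-\bb\Div\bD-\bj\, ,\qquad \bj=\frac\sigma\K\left[\bE-(\bb\cdot\bE)\bb\right] ,
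\end{equation}
where $\bE=\bD+\bb\times\bB$. They are understood as distributions on $\mathbb R^3$, so surface charges corotate with the body. Joule heating lowers $U_{\rm em}$, which suggests that a field with negative $U_{\rm em}$ should grow. Appendix \ref{appD} proves that a growing mode exists.

\begin{theorem}\label{T3}
If $\gamma\le\gamma_c$, the system \eqref{Ohm} has no nonzero axisymmetric solution $\bF\propto e^{\Gamma t}$ with $\bF\in L^2$ and ${\rm Re}\,\Gamma>0$. If $\gamma>\gamma_c$ and $\Reg$ is a long cylinder, it has such a solution for every $\sigma>0$, with nonzero poloidal magnetic field and real growth rate $0<\Gamma\le\sigma\gamma v^2$.
\end{theorem}

Cowling's theorem \cite{Cowling} forbids axisymmetric dynamos in non-relativistic magnetohydrodynamics, where the term $\bb\Div\bD$ is dropped. Earlier proposals for evading it rely on frame dragging \cite{Khanna}, on the convection current combined with shear \cite{Tomimatsu}, or on anisotropic conductivity \cite{Plunian}. Collisionless shear layers also generate magnetic fields through charge separation \cite{Alves}. Here, spacetime is flat, the conductivity is isotropic, and the flow has no shear.

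\section{Conclusions}

We have extended the stratification equation of \cite{Gavassino} to rotating containers in stationary spacetimes, and to degenerate plasmas with pairs. Vorticity couples the electric potential to a magnetic one, as expressed by \eqref{main}. Inside a conducting cavity, the solution is unique and is the global entropy maximum. A cavity of hydrogen plasma rotating in flat space, or held near a Kerr black hole, is necessarily magnetized.

With transparent walls, subluminal motion no longer guarantees that an equilibrium exists. For axisymmetric states in flat spacetime, the condition that guarantees it for all containers is exactly $\gamma\le\gamma_c$. The number $\gamma_c$ depends neither on the masses and charges of the particles nor on the conductivity.

Some questions remain open. We have characterized $\gamma_c$ exactly, but only bracketed its value, and a particular container may stay stable beyond it. Theorem \ref{T3} is kinematic, so it does not describe how the growing field brakes the rotation. The final state of an isolated plasma that starts above the threshold, and the analogue of $\gamma_c$ around a black hole, are left for future work.

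\appendix

\section{Existence of the equilibrium in a cavity}\label{appA}

\textit{Fixed temperature.} The pressure of each species is nonnegative, is strictly convex in $\mu_s$, and grows like $\mu_s^4$ as $\mu_s\to+\infty$. The four chemical potentials are $\pm q\varphi/\K$ and $\pm(\mu_\star-q\varphi)/\K$. Hence $P$ is strictly convex in $(\varphi,\mu_\star)$, and
\begin{equation}\label{growth}
c\,(\varphi^4+\mu_\star^4)-C\le P\le C(1+\varphi^4+\mu_\star^4)
\end{equation}
uniformly on $\Reg$, for some $c,C>0$. Its first derivatives in $\varphi$, $\mu_\star$ and $T_\star$ are bounded by $C(1+|\varphi|^3+|\mu_\star|^3)$, locally uniformly in $T_\star$. Since $H^1\subset L^4$, the functional $\mathcal G$ is continuous and differentiable in all its arguments.

The matrix $\sM^{-1}$ is uniformly positive, so $\mathcal G$ is strictly convex, and its nonlinear terms are bounded below by
\begin{equation}
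c\left(\|\nabla\varphi\|^2+\|\bH\|^2+\int_\Reg\varphi^4+\mu_\star^4\right)-C\, .
\end{equation}
By Poincar\'e's inequality, this grows at least quadratically in the norm of $\mathcal V\times\mathcal C\times\mathbb R$. The remaining terms are bounded linear functionals, by the trace theorem. A continuous, coercive, strictly convex functional on a Hilbert space has exactly one minimizer, and no other critical point.

\textit{Fixed energy.} Let $\mathcal F(T_\star)=\min(U-T_\star S)$ over admissible states. It is concave, and it equals $-\min\mathcal G$ by \eqref{identity}. If $Z$ is the minimizing triple at temperature $T_\star$, then for any other temperature $T'$,
\begin{equation}
-\mathcal G_{T'}[Z]\le\mathcal F(T')\le\bar U(T_\star)-T'\bar S(T_\star)\, ,
\end{equation}
with equality at $T'=T_\star$. Both bounds are differentiable in $T'$, so $\mathcal F'=-\bar S$. A differentiable concave function is $C^1$. Thus $\bar S$ is continuous and non-decreasing, and $\bar U=\mathcal F+T_\star\bar S$ is continuous.

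Every admissible state has $U\ge0$, $S\ge0$, and $\bar U-T_\star\bar S\le U-T_\star S$. As $T_\star\to0$, $\bar S$ stays bounded, so $\bar U\to U_{\min}$. The same inequality gives $\bar S\ge S-U/T_\star$. Moreover, there are admissible states of arbitrarily large entropy, namely
\begin{equation}\label{half}
f_s=(\tfrac12+c_s)\,\Theta(p_0-|\mathbf p|)\, ,\qquad p_0\to\infty\, ,
\end{equation}
where the constants $c_s\to0$ are tuned to give $N_B$ and $Q$. For these states we take $\bB=\bB_0$, and obtain $\bD$ from \eqref{Gauss} by the Riesz theorem on $\mathcal V$ modulo constants. It follows that $\bar S\to\infty$ as $T_\star\to\infty$. For any fixed $T'$, we then have $\bar U\ge\mathcal F(T')+T'\bar S\to\infty$. By continuity, $\bar U$ takes every value above $U_{\min}$.

\section{Sign of the electromagnetic energy}\label{appB}

Here we prove Lemma \ref{L}. For each fixed $y$ and $x$, the expression in \eqref{Delta} is a decreasing affine function of $v^2$. Therefore, $\Delta(v,x)\ge0$ for all $x$ if and only if $v\le v_c$.

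\textit{Part (a).} By the Cauchy-Schwarz inequality, the infimum in \eqref{Delta} is at least
\begin{equation}
\left(\int_0^1\frac{\tilde r\,d\tilde r}{1-v^2\tilde r^2}\right)^{-1}=\frac{v^2}{\ln\gamma}\, .
\end{equation}
The function $\sqrt x\,e^xK_0(x)=\int_0^\infty e^{-t}[t(2+t/x)]^{-1/2}dt$ has positive derivative. Since $K_0'=-K_1$, this gives $xK_1/K_0<X\equiv x+\frac12$. Consequently,
\begin{equation}
v^2x\frac{K_1}{K_0}-x\frac{K_0}{K_1}<v^2X-\frac{x^2}X=1-\frac X{\gamma^2}-\frac1{4X}\le1-\frac1\gamma\, .
\end{equation}
So $\Delta>0$ for all $x$ whenever $\ln\gamma\le1+1/\gamma$. This holds at $\gamma=3.591$, which proves the lower bound.

For the upper bound, take $y=\ln(1-v^2\tilde r^2)/\ln(1-v^2)$. Using $\int_0^1(1-t)\ln^2(1-t)\,dt/t=2\zeta(3)-2$, we get
\begin{equation}
\Delta(v,x)\le\frac{v^2}{\ln\gamma}+\frac{\zeta(3)-1}{4\ln^2\gamma}\,x^2+x\frac{K_0}{K_1}-v^2x\frac{K_1}{K_0}\, .
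\end{equation}
Set $x=1$ and $\gamma=9/2$, so that $v^2=77/81$. With the tabulated values $K_0(1)=0.421024\ldots$ and $K_1(1)=0.601907\ldots$ \cite{AS}, the right side is less than $0.6321+0.0224+0.6995-1.3590<0$. Hence $\gamma_c<9/2$.

\textit{Part (b).} Let $\dot H^1$ be the space of $L^6(\mathbb R^3)$ functions with gradient in $L^2$. For $\bB\in L^2$, the potential $\psi\nabla\phi$ has components in $\dot H^1$. Let $V_\psi$ minimize $\|\nabla V\|$ among the $V\in\dot H^1$ that equal $\Omega\psi$ for $r<R$. One such function is $\Omega\psi\min(1,R/r)$, so the minimizer exists. It is unique, and hence axisymmetric. The charge lies in $r<R$, so Gauss's law gives $\Omega\int\rho\psi=\int\rho V_\psi=-\int\bD\cdot\nabla V_\psi$. Completing the square in \eqref{split},
\begin{equation}\label{Q}
2U_{\rm em}=\|\bD+\nabla V_\psi\|^2+\|\bB_{\rm tor}\|^2+\mathcal Q[\psi]\, ,\qquad \mathcal Q[\psi]=\int\frac{|\nabla\psi|^2}{r^2}-\|\nabla V_\psi\|^2\, .
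\end{equation}
Let $\hat\psi=\int\psi e^{-ikz}dz$ and $x=|k|R$. For $r>R$, $V_\psi$ is harmonic, with transform $\Omega\hat\psi(R)K_0(|k|r)/K_0(x)$. Plancherel's theorem gives $\mathcal Q=\int\mathcal Q_k\,dk$, where
\begin{equation}
\mathcal Q_k=\int_0^R(1-\Omega^2r^2)\left(|\hat\psi'|^2+k^2|\hat\psi|^2\right)\frac{dr}r+\int_R^\infty\left(|\hat\psi'|^2+k^2|\hat\psi|^2\right)\frac{dr}r-\Omega^2|\hat\psi(R)|^2\,x\frac{K_1(x)}{K_0(x)}\, .
\end{equation}
At fixed $\hat\psi(R)$, the second integral is minimized by $\hat\psi\propto rK_1(|k|r)$, with value $R^{-2}|\hat\psi(R)|^2xK_0/K_1$. Since $\hat\psi(0)=0$, we obtain $\mathcal Q_k\ge R^{-2}|\hat\psi(R)|^2\Delta(v,x)$. For $v\le v_c$, this gives $\mathcal Q\ge0$ and $U_{\rm em}\ge0$. Taking $\bF=\bF_\rho$ in \eqref{split} yields $W[\rho]\ge0$.

\textit{Part (c).} For $v>v_c$, choose $x_0$ and $y$ that make the expression in \eqref{Delta} negative. Extend $y$ to $\tilde r>1$ as $\tilde rK_1(x_0\tilde r)/K_1(x_0)$. By continuity, $\mathcal Q_k<0$ on this profile for all $|k|$ near $x_0/R$. Thus $\mathcal Q[\psi]<0$ for $\psi=y(r/R)g(z)$, where $g\neq0$ is a real Schwartz function whose transform is supported near $\pm x_0/R$.

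We claim that $\nabla V_\psi$ lies in the $L^2$ closure of the fields $\bD_\rho$, with $\rho$ smooth, axisymmetric, neutral, and compactly supported in $\{r<R\}$. Suppose that $\xi\in\dot H^1$ is axisymmetric and that $\nabla\xi$ is orthogonal to all these fields. Then $\int\rho\xi=0$ for all such $\rho$, so $\xi$ is constant on $\{r<R\}$. This set has infinite volume and $\xi\in L^6$, so the constant is zero. The minimality of $V_\psi$ then gives $\int\nabla\xi\cdot\nabla V_\psi=0$, which proves the claim.

We can therefore choose $\rho_1$ in this class with $\|\bD_{\rho_1}+\nabla V_\psi\|^2<-\mathcal Q[\psi]$. By \eqref{Q}, the field $\bD=\bD_{\rho_1}$, $\bB=\nabla\psi\times\nabla\phi$ has $U_{\rm em}<0$. By \eqref{split}, $W[\rho_1]\le U_{\rm em}<0$.

\section{Entropy behind transparent walls}\label{appC}

Here we prove Theorem \ref{T2}.

\textit{Part (i).} Let $\mathsf W$ be the integral operator in \eqref{integral}, so that $2W[\rho]=\int\rho\,\mathsf W\rho$. Since $\Reg$ is bounded, the Hardy-Littlewood-Sobolev inequality and Lemma \ref{L}(b) give $0\le W[\rho]\le C\|\rho\|_{L^{4/3}}^2$. Let $\mathcal H$ be the Hilbert completion of the axisymmetric $L^{4/3}$ densities, modulo null vectors, in the norm $\sqrt{2W}$. The Cauchy-Schwarz inequality gives $|\int\rho\,\mathsf W\eta|\le C\|\rho\|_{L^{4/3}}\sqrt{W[\eta]}$, so $\mathsf W$ extends to a bounded map from $\mathcal H$ to $L^4(\Reg)$.

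For $(\eta,\varphi_0,\mu_\star)\in\mathcal H\times\mathbb R^2$, use $\varphi=\mathsf W\eta+\varphi_0$ in the distributions \eqref{trial}, and define
\begin{equation}
\mathcal G=W[\eta]+\int_\Reg P+\varphi_0Q-\mu_\star N_B\, .
\end{equation}
This functional is continuous and strictly convex. It is coercive by \eqref{growth} and the bound $|\varphi_0|\le C(\|\varphi\|_{L^4}+\sqrt{W[\eta]})$. At its minimizer, the Euler-Lagrange equations say that $\eta=\bar\rho$ in $\mathcal H$, which is \eqref{integral}, and that $\bar f_s$ has charge $Q$ and baryon number $N_B$. For any admissible state and any triple, \eqref{matter} and \eqref{split} give
\begin{equation}
U-T_\star S+\mathcal G=T_\star I+W[\rho-\eta]+\tfrac12\|\bF-\bF_\rho\|^2\ \ge\ 0\, .
\end{equation}
For the minimizing triple, the right side vanishes exactly at the state $(\bar f_s,\bF_{\bar\rho})$. Since $U\ge0$, the fixed-energy argument of Appendix \ref{appA} applies unchanged, with $\bF=\bF_\rho$ for the states \eqref{half}.

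\textit{Part (ii).} Start from a state \eqref{half} with entropy as large as desired. Fill completely a shell $p_0<|\mathbf p|<p_F(\mathbf x)$, with positrons where $\rho_1>0$ and electrons where $\rho_1<0$, so as to add the charge density $\lambda\rho_1$. This leaves $S$, $N_B$ and $Q$ unchanged. With $\bF=\bF_\rho$, the energy is $U=\lambda^2W[\rho_1]+O(\lambda^{4/3})$, which tends to $-\infty$ as $\lambda\to\infty$. Adding a toroidal magnetic field then raises $U$ to the prescribed value, again without changing $S$, $N_B$ or $Q$.

\textit{Part (iii).} Let $\bar f$ be the common distribution of electrons and positrons in the field-free state. Leave the baryons unchanged, and set $\bF=\lambda\bF_{\rho_1}$ and
\begin{equation}
f_{e^\pm}=\bar f\pm\lambda\frac{q\rho_1}{T_\star\mathcal X}\bar f(1-\bar f)+\lambda^2f_2\, ,\qquad \mathcal X=\frac{4q^2}{T_\star}\int\bar f(1-\bar f)\frac{d^3p}{(2\pi)^3}\, .
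\end{equation}
The charge density is $\lambda\rho_1$. The terms linear in $\lambda$ cancel between the two species in $U_{\rm lab}$ and in $L_z$, while the field contributes a constant times $\lambda^2$ to each. We choose $f_2$ bounded, axisymmetric and compactly supported so as to cancel these two constants. This is possible because the energy and the angular momentum of a particle are linearly independent functions on phase space. For small $\lambda$, we have $0\le f_{e^\pm}\le1$.

Since $U$ is unchanged, \eqref{matter} gives $T_\star(S-\bar S)=-\lambda^2W[\rho_1]-T_\star I$. Taylor expansion gives $T_\star I=\lambda^2\int\rho_1^2/(2\mathcal X)+O(\lambda^3)$, which proves \eqref{gain}. Finally, rescaling $\mathbf p$ by $T_\star$ shows that $\mathcal X/T_\star^2\to q^2/(3\K^4)$ uniformly on $\Reg$. So the bracket in \eqref{gain} is negative for all large $T_\star$.

\section{Growing modes of a rotating conductor}\label{appD}

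Here we prove Theorem \ref{T3}. We vary the growth rate in a symmetric auxiliary problem until a zero mode appears, a technique familiar from Vlasov-Maxwell stability theory \cite{LinStrauss}.

By Faraday's law, an axisymmetric $L^2$ mode has the form
\begin{equation}
\bD=\bd-\Gamma\psi\nabla\phi\, ,\qquad \bB=\nabla\psi\times\nabla\phi-\Gamma^{-1}\curl\bd\, ,
\end{equation}
where $\bd$ is poloidal, $\bd$ and $\curl\bd$ are in $L^2$, and $\psi\nabla\phi\in H^1(\mathbb R^3)$. The poloidal part of $\bE$ is $\mathbf e=\bd+\Omega\nabla\psi$. Hence $\bj_{\rm pol}=\sigma\mathbf e/\K$ and $\bj_{\rm tor}=-\sigma\K\Gamma\psi\nabla\phi$. The poloidal and toroidal parts of Amp\`ere's law are equivalent to
\begin{align}
&\int\left[(\Gamma\bd+\bj_{\rm pol})\cdot\bX+\Gamma^{-1}\curl\bd\cdot\curl\bX\right]=0\, ,\label{pol}\\
&\int\frac{\nabla\psi\cdot\nabla\xi+(\Gamma^2+\Gamma\sigma\K)\psi\xi}{r^2}=\frac\Omega\Gamma\int\bj_{\rm pol}\cdot\nabla\xi\, ,\label{tor}
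\end{align}
for all $\bX$ and $\xi$ in the same spaces as $\bd$ and $\psi$. In \eqref{tor}, we used $\Gamma\Div\bD=-\Div\bj_{\rm pol}$, which follows from \eqref{pol}.

\textit{Below the threshold.} Take $\bX=\bd^*$ and $\xi=\Gamma^*\psi^*$, add the two equations, and keep the real part:
\begin{equation}
{\rm Re}\,\Gamma\left(\|\bF\|^2-2\,{\rm Re}\,\mathcal Z\right)=-\int\bj\cdot\bE^*\le0\, ,\qquad \mathcal Z=\frac\Omega\Gamma\int\bj_{\rm pol}\cdot\nabla\psi^*\, .
\end{equation}
Equation \eqref{pol} with $\bX=\nabla V_\psi^*$ gives $\mathcal Z=-\int\bD\cdot\nabla V_\psi^*$. So the bracket equals $\|\bD+\nabla V_\psi\|^2+\|\bB_{\rm tor}\|^2+\mathcal Q[\psi]$, and each term is nonnegative for $v\le v_c$. If ${\rm Re}\,\Gamma>0$, then $\bD=-\nabla V_\psi$. This field is poloidal, so $\psi=0$. Hence $V_\psi=0$ and $\bF=0$.

\textit{Above the threshold.} For real $\Gamma>0$ and real $\psi$, define the nonnegative quadratic forms
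\begin{equation}
A_\Gamma[\psi]=\int\frac{|\nabla\psi|^2+(\Gamma^2+\Gamma\sigma\K)\psi^2}{r^2}\, ,\qquad
C_\Gamma[\psi]=\min_{\bd}\int\left[|\bd|^2+\frac{|\curl\bd|^2}{\Gamma^2}+\frac\sigma{\Gamma\K}|\bd+\Omega\nabla\psi|^2\right] .
\end{equation}
The form $A_\Gamma$ is equivalent to the squared $H^1$ norm of $\psi\nabla\phi$. The minimizer $\bd$ exists by the Lax-Milgram theorem and solves \eqref{pol}. Equation \eqref{tor} then says that $\psi$ is in the kernel of $A_\Gamma-C_\Gamma$. It is thus enough to find a $\Gamma$ at which $\Lambda(\Gamma)=\sup_{\psi\neq0}C_\Gamma/A_\Gamma$ equals one and is attained. We proceed in three steps.

First, comparing the forms term by term gives $(\Gamma/\Gamma')^4\Lambda(\Gamma)\le\Lambda(\Gamma')\le\Lambda(\Gamma)$ for $\Gamma<\Gamma'$. The trial field $\bd=0$ gives $\Lambda(\Gamma)\le\sigma\gamma v^2/\Gamma$. So $\Lambda$ is finite and continuous, and it is less than one for $\Gamma>\sigma\gamma v^2$.

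Second, we show that $\Lambda>1$ for small $\Gamma$. Since $\rho_1$ is neutral and $\Reg$ is connected, $\rho_1=\Div\mathbf P$ for a smooth field $\mathbf P$ compactly supported in $\Reg$. Then $\bD_{\rho_1}=\mathbf P+\curl\mathbf N$, where $\mathbf N=-\curl(-\nabla^2)^{-1}\mathbf P$ decays like $|\mathbf x|^{-2}$ and lies in $H^1$. For any $\bd$,
\begin{equation}
\|\bd\|^2\ge2\int\bd\cdot\bD_{\rho_1}-\|\bD_{\rho_1}\|^2=2\Omega\int\rho_1\psi-\|\bD_{\rho_1}\|^2+2\int\left(\mathbf P\cdot\mathbf e+\mathbf N\cdot\curl\bd\right) .
\end{equation}
Completing the squares in $\mathbf e$ and $\curl\bd$, and using $\K\le1$, we obtain
\begin{equation}
C_\Gamma[\psi]\ge2\Omega\int\rho_1\psi-\|\bD_{\rho_1}\|^2-\frac\Gamma\sigma\|\mathbf P\|^2-\Gamma^2\|\mathbf N\|^2\, .
\end{equation}
Take $\psi$ to be the flux function of $\bB_{\rho_1}$, whose vector potential decays like $|\mathbf x|^{-2}$ and lies in $H^1$. Then $\Omega\int\rho_1\psi=\|\bB_{\rho_1}\|^2$, and $A_\Gamma[\psi]\to\|\bB_{\rho_1}\|^2$ as $\Gamma\to0$. Therefore, $\liminf_{\Gamma\to0}(C_\Gamma-A_\Gamma)[\psi]\ge-2W[\rho_1]>0$. By continuity, $\Lambda(\Gamma)=1$ for some $\Gamma\in(0,\sigma\gamma v^2]$.

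Third, fix this $\Gamma$, and take a sequence with $A_\Gamma[\psi_n]=1$ and $C_\Gamma[\psi_n]\to1$. Along a subsequence, it converges weakly to some $\psi$. Choose a smooth axisymmetric cutoff $0\le\eta\le1$ that equals one on $\Reg$ and has compact support in $\{\Omega r\le\theta\}$, with $v<\theta<1$. The trial field $\bd=-\Omega\nabla(\eta\psi_n)$ gives $C_\Gamma[\psi_n]\le\Omega^2\|\nabla(\eta\psi_n)\|^2$. If $\psi$ were zero, Rellich's theorem would give $\psi_n\to0$ in $L^2_{\rm loc}$, and then $\limsup C_\Gamma[\psi_n]\le\theta^2<1$. So $\psi\neq0$. The form $A_\Gamma-C_\Gamma$ is bounded and nonnegative, hence weakly lower semicontinuous, so it vanishes at $\psi$. A null vector of a nonnegative form lies in its kernel. Thus $\psi$ and its minimizer $\bd$ solve \eqref{pol} and \eqref{tor}.

\end{document}
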